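\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Res}{\operatorname{Res}}
\title{Transforms for minimal surfaces in the $n$-sphere.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\sloppy

\begin{abstract}\noindent
We construct invertible transforms for minimal surfaces of any finite isotropy order in spheres of arbitrary dimension, extending those found by Bolton and Vrancken in the 5-sphere. In the 5-sphere we remove their pointwise conditions on the ellipse of curvature, so that a compact surface gives a sequence of compact surfaces, and we show that the corresponding statement fails in higher dimensions. We determine the growth of area along the sequence, and compute the areas exactly for bipolar surfaces.
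\end{abstract}

{\bfseries Key words}: {\em Sphere, minimal surface, harmonic map, ellipse of curvature, polar surface, bipolar surface}.

{\bfseries Subject class}: 53C42, 53C43, 53A10.

\section{Introduction}

Let $f:S\to S^{2m+1}(1)$ be a minimal surface or, more generally, a harmonic map of a Riemann surface, and let $g$ be a unit vector field orthogonal to $f$. Suppose that the bundle of $2m$-planes orthogonal to $f$ and $g$ has a parallel orthogonal complex structure, for which the projection of $df$ is complex linear and that of $dg$ is antilinear. We then call $g$ a {\em transform} of $f$. If $f$ has finite isotropy order $r$ and $k=m-r$, we shall show that, away from the zeros of the Hopf differential, the transforms are locally parametrised by $O(2k)/U(k)$. Each is harmonic, has the same isotropy order and Hopf differential as $f$, and has $f$ among its own transforms (Theorem \ref{main}). By composing two of them we obtain explicit invertible transforms which stay in $S^n(1)$ for every $n\ge 2r+3$, even or odd (Theorem \ref{even}).

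The earlier constructions of this kind concern $k\le1$. The case $k=0$ is the polar of Lawson \cite{la} and of Bolton, Pedit and Woodward \cite{bpw}. Bolton and Vrancken \cite{bv} discovered two mutually inverse transforms for minimal immersions into $S^5(1)$ whose ellipse of curvature is everywhere non-degenerate and non-circular. Anti\'c and Vrancken \cite{av} extended these to surfaces in $S^{2m+1}(1)$ whose first $m-2$ ellipses of curvature are circles, and Dioos, Van der Veken and Vrancken \cite{dvv} to non-conformal harmonic maps into $S^3(1)$. A general minimal surface has $r=1$, so these results do not apply to it beyond dimension five. In other directions, there are transforms in other 5-dimensional space forms \cite{sa}, sequences in spheres of increasing dimension \cite{mor}, adjoint transforms of Willmore surfaces \cite{ma}, and B\"acklund transforms depending on a spectral parameter \cite{uh}.

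On a compact surface of genus at least two the Hopf differential must vanish somewhere, so the hypothesis of \cite{bv} never holds there. We show that for $k=1$ the whole sequence of transforms extends over the zeros, after passing to at most a double cover (Theorem \ref{global}). For $k\ge2$ the transforms extend over simple zeros, but there is a minimal immersion into $S^6(1)$ with a zero over which no transform extends (Theorem \ref{zeros}). Along a sequence of compact surfaces in $S^5(1)$ the area either eventually has period two or grows quadratically (Theorem \ref{area}). As an application, every compact oriented minimal surface of genus at least two in $S^3(1)$ gives infinitely many linearly full conformal minimal immersions of the same Riemann surface into $S^5(1)$, with explicit areas (Theorem \ref{bip}). Unlike the surfaces produced by twistor methods \cite{br,can}, these are not superminimal. We also observe that periodic sequences exist, a point left open in \cite[\S6]{bv}. We do not classify the compact surfaces whose sequence has bounded area.

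\section{Minimal surfaces in $S^n(1)$}

In this section we associate a flat bundle to a harmonic map. The facts about isotropy with which we begin are classical; see \cite{ca,bw}.

Let $S$ be a connected Riemann surface with local coordinate $z$, and write $\partial=\partial/\partial z$, $\db=\partial/\partial\bar z$. Let $(\ ,\ )$ be the standard complex bilinear form on $\C^{n+1}$, with $|s|^2=(s,\bar s)$. Orthogonality always refers to the bilinear form. Let $f:S\to S^n(1)$ be harmonic, so that $\partial\db f=-|\partial f|^2f$. Projection of $d$ gives a connection $\nabla$ on $V=f^\perp\subset S\times\C^{n+1}$, whose components $\nabla'=\nabla_\partial$ and $\nabla''=\nabla_{\db}$ satisfy
\begin{equation}\label{curv}
\nabla''\nabla's-\nabla'\nabla''s=(s,\partial f)\,\db f-(s,\db f)\,\partial f .
\end{equation}
We give $V$ the holomorphic structure $\nabla''$, and put
$$
f_1=\partial f,\qquad f_{j+1}=\nabla'f_j,\qquad P_j=\operatorname{span}\{f_1,\dots,f_j\},\qquad P_0=0 .
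$$
The {\em isotropy order} of $f$ is the least $r\ge0$ for which $Q=(f_{r+1},f_{r+1})$ is not identically zero, and is $\infty$ if there is no such $r$. A non-constant $f$ with $r\ge1$ is a {\em minimal surface}; we allow branch points. It has $r=1$ unless its ellipse of curvature is everywhere a circle or a point.

Assume that $r$ is finite. If the products $(f_i,f_j)$ with $i+j=t-1$ all vanish, then those with $i+j=t$ agree up to alternating signs, and so vanish if $t$ is odd. Hence
\begin{equation}\label{gram}
(f_i,f_j)=0\quad(i+j\le 2r+1),\qquad (f_i,f_j)=\pm Q\quad(i+j=2r+2).
\end{equation}
Since $\nabla''f_1=0$, induction using \eqref{curv} and \eqref{gram} gives $\nabla''f_{j+1}\in P_j$ for $j\le2r$. It follows that the {\em Hopf differential} $Q\,dz^{2r+2}$ is holomorphic. On $S_0=\{Q\ne0\}$ the Gram matrix of $f_1,\dots,f_{2r+1}$ is invertible, so $P_1,\dots,P_{2r+1}$ are holomorphic subbundles there. Taking orthogonal complements in $V$, we put $W=P_{2r+1}^\perp$. This bundle is non-degenerate of rank $n-2r-1$, and by \eqref{gram}
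\begin{equation}\label{perp}
P_j^\perp=P_{2r+1-j}\oplus W\qquad(0\le j\le 2r+1).
\end{equation}
Let $D$ be the metric connection on $W$ obtained by projecting $\nabla$.

\begin{lemma}\label{flat}
We have $\nabla''W\subset W$ and $\nabla'W\subset P_1\oplus W$, and $D$ is flat.
\end{lemma}
\begin{proof}
The first inclusion holds because $P_{2r+1}$ is holomorphic. If $s$ is a section of $W$ then $(\nabla's,f_j)=-(s,f_{j+1})=0$ for $j\le2r$, which gives the second. Since $\nabla''P_1\subset P_1$, the $W$-component of the left side of \eqref{curv} is $D''D's-D'D''s$. The right side lies in $P_1$.
\end{proof}

Near the zeros of $Q$ another description is more useful. For $j\le2r+1$ the section $f_1\wedge\dots\wedge f_j$ is holomorphic, so $P_j$ extends to a holomorphic subbundle over $S$, which we again call $P_j$. We thus have holomorphic bundles over $S$
$$
\widetilde W=P_{r+1}^\perp/P_r\ \subset\ \N=P_r^\perp/P_r ,
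$$
of which $\N$ is non-degenerate and has $f_{r+1}$ as a holomorphic section. Over $S_0$ we identify $\widetilde W$ with $W$ by \eqref{perp}. If $s$ is a section of $P_r\oplus W$ then $\nabla's\in P_{r+1}\oplus W$, and removing the component along $f_{r+1}$ gives
\begin{equation}\label{D}
D's\equiv\nabla's-Q^{-1}(\nabla's,f_{r+1})\,f_{r+1}\pmod{P_r}.
\end{equation}
In a holomorphic frame of $\widetilde W$ the matrix of $D'$ is holomorphic on $S_0$, by flatness, and \eqref{D} shows that it is meromorphic on $S$.

\section{The transforms}

We now take $n=2m+1$, and determine all the transforms of $f$. In terms of the $(1,0)$-bundle $H$ of the complex structure, the definition reads as follows. A smooth map $g:S\to S^{2m+1}(1)$ with $(f,g)=0$ is a {\em transform} of $f$ if there is an isotropic subbundle $H\subset\{f,g\}^\perp$ of rank $m$ such that
\begin{equation}\label{def}
\partial H\subset H\oplus\C g,\qquad \db H\subset H\oplus\C f .
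\end{equation}
The bundle $H$ is a twistor lift in the spirit of \cite{ca,bura}. Its orthogonal complement in $\C^{2m+2}$ is $H\oplus\C f\oplus\C g$, so \eqref{def} is equivalent to
\begin{equation}\label{def2}
(ds,s')=0\ \text{ for sections $s,s'$ of $H$},\qquad \partial f\in H\oplus\C g,\qquad \db g\in H\oplus\C f .
\end{equation}

\begin{theorem}\label{main}
Let $f:S\to S^{2m+1}(1)$ be a harmonic map of finite isotropy order $r$, and put $k=m-r$.
\begin{enumerate}
\item Every transform $g$ of $f$ is harmonic, with the same isotropy order and Hopf differential as $f$. In particular, $g$ is a minimal surface if $f$ is, and is then an immersion on $S_0$. Moreover, $f$ is a transform of $g$.
\item Suppose that $Q$ has no zeros. The bundles $H$ which define transforms of $f$ are exactly the bundles $P_r\oplus L$, where $L$ is a $D$-parallel isotropic subbundle of $W$ of rank $k$. Each determines $g$ up to sign. If $S$ is simply connected, they are parametrised by $O(2k)/U(k)$.
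\item If $f$ lies in no great sphere of codimension two, then $g$ determines $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Conjugating \eqref{def} shows that $(g,f,\bar H)$ satisfies the same conditions as $(f,g,H)$. The bundles $H\oplus\C f$ and $H\oplus\C g$ are orthogonal, so $(\partial\db g,s)=-(\db g,\partial s)=0$ for every section $s$ of $H$. Being real, $\partial\db g$ is also orthogonal to $\bar H$. Similarly $(\partial f,\db g)=0$, so applying $\partial\db$ to $(f,g)=0$ gives $(f,\partial\db g)=0$. Thus $\partial\db g$ is a multiple of $g$, and $g$ is harmonic.

The null vectors in $H\oplus\C g$ are those of $H$. Starting from $f_1\in H\oplus\C g$, induction using \eqref{def} therefore gives $f_j=\partial^jf$ for $j\le r+1$, and
\begin{equation}\label{q}
f_1,\dots,f_r\in H,\qquad f_{r+1}-qg\in H,\qquad\text{where } q=(f_{r+1},g),\quad q^2=Q .
\end{equation}
So $r+1$ is the least $j$ with $(\partial^jf,g)\not\equiv0$. The same argument shows that there would be no such $j$ if the isotropy order were infinite. By repeated differentiation, $(\partial^if,\partial^jg)=0$ for $i+j\le r$, and
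\begin{equation}\label{qq}
(\partial^{r+1}g,f)=(-1)^{r+1}q .
\end{equation}
Applying the above to $(g,f,\bar H)$, we see that $g$ has isotropy order $r$ and Hopf differential $q^2\,dz^{2r+2}$.

2. By \eqref{q} we have $P_r\subset H\subset P_{r+1}^\perp=P_r\oplus W$. Hence $H=P_r\oplus L$, where $L=H\cap W$ has rank $k$. As $W$ has rank $2k$, the bundle $L$ is its own orthogonal complement in $W$. For sections of $L$ we have $(Ds,s')=(ds,s')=0$, so $L$ is parallel.

Conversely, given $L$, the bundle $H=P_r\oplus L$ is isotropic of rank $m$. The orthogonal complement of $H\oplus\bar H$ in $V$ is the complexification of an oriented real line bundle. Let $g$ be one of its two unit sections. Lemma \ref{flat} gives
$$
\nabla''H\subset H,\qquad \nabla'H\subset P_{r+1}\oplus L=H^\perp=H\oplus\C g .
$$
Since $f_1$ is orthogonal to $H$, we have $\nabla'=\partial$ on $H$, and \eqref{def} follows. If $S$ is simply connected then, as $D$ is flat, $L$ may be prescribed arbitrarily at one point. The maximal isotropic subspaces of $\C^{2k}$ form $O(2k)/U(k)$.

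3. Suppose that $H_1$ and $H_2$ both satisfy \eqref{def}. They are parallel in $\{f,g\}^\perp$, so $H_0=H_1\cap H_2$ has constant rank. By \eqref{def} and \eqref{def2}, the bundle $\C f\oplus\C g\oplus H_0\oplus\bar H_0$ is closed under differentiation, and so is constant. It contains $f$ and has even codimension, which must therefore be zero.
\end{proof}

We shall use the following criterion at the zeros of $Q$.

\begin{lemma}\label{ext}
Let $L$ define a transform of $f$ on $S_0$. If, near each zero of $Q$, $L$ is spanned by meromorphic sections of $\widetilde W$, then the transform extends smoothly over $S$.
\end{lemma}
\begin{proof}
The bundle $L$ extends to a holomorphic subbundle of $\widetilde W$, so $H$ extends to an isotropic subbundle of $V$. The line orthogonal to $H\oplus\bar H$ then extends smoothly, and so does its unit section $g$. Equations \eqref{def} hold by continuity.
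\end{proof}

\begin{remark}
The case $r=\infty$, that of superminimal surfaces, is degenerate. The $f_j$ then span an isotropic bundle $P$, and $\C f\oplus P\oplus\bar P$ is a constant space of odd dimension \cite{ca}. Any constant unit vector orthogonal to it is a transform.
\end{remark}

\section{The $(+)$ and $(-)$constructions are globally defined}

In this section $k=1$, so that $m=r+1$. Let $\hat S$ be the Riemann surface of a square root $q\,dz^m$ of the Hopf differential. It is either $S$ itself or a double cover of $S$, branched at the zeros of odd order, and we regard $f$ as a map on $\hat S$.

A triple $(f,g,H)$ satisfying \eqref{def} orients $\R^{2m+2}$ by the frame $f,g,\operatorname{Re}s_1,\operatorname{Im}s_1,\dots,\operatorname{Re}s_m,\operatorname{Im}s_m$, where the $s_j$ are a basis of $H$. We call the triple {\em positive} if this orientation is the standard one and $(\partial^mf,g)=q$.

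\begin{theorem}\label{global}
Let $f:S\to S^{2m+1}(1)$ be any harmonic map of isotropy order $m-1$. On the whole of $\hat S$ there are unique positive triples of the form $(f,f^+,H^+)$ and $(f^-,f,\bar H^-)$. The maps $f^\pm$ are harmonic, with the same isotropy order and Hopf differential as $f$, and $(f^+)^-=(f^-)^+=f$. Thus $f$ belongs to a sequence of such maps $f^p:\hat S\to S^{2m+1}(1)$, $p\in\mathbb Z$, with $f^0=f$ and $f^{p\pm1}=(f^p)^\pm$.
\end{theorem}
\begin{proof}
Where $q\ne0$, the bundle $W$ has rank two. Its two null lines are parallel because $D$ is metric. By Theorem \ref{main} there are locally exactly two triples $(f,g,H)$ with $(\partial^mf,g)=q$.

At such a point, choose a reflection of $\R^{2m+2}$ in a hyperplane containing $f$ and the real and imaginary parts of $f_1,\dots,f_m$. It acts trivially on $P_r$, on $V/P_r^\perp$ and on $f_m$. It therefore has determinant $-1$ on $\widetilde W$, and interchanges the null lines. So the two triples have opposite orientations, which distinguishes them globally. Let $(f,f^+,H^+)$ be the positive one, and write the other as $(f,(-1)^mf^-,H^-)$. Passing from $(f,g,H)$ to $(g,f,\bar H)$ multiplies the orientation by $(-1)^{m+1}$. Together with \eqref{qq}, this shows that $(f^-,f,\bar H^-)$ is the unique positive triple with second entry $f$.

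Now consider a zero of $q$. Over the meromorphic functions, $\N$ is the orthogonal sum of $\widetilde W$ and the line spanned by $f_m$. The discriminant of $\N$ does not vanish and $(f_m,f_m)=q^2$, so the discriminant of $\widetilde W$ is locally the square of a meromorphic function. The null lines are therefore spanned by meromorphic sections, and Lemma \ref{ext} applies. The remaining statements follow from Theorem \ref{main} and uniqueness.
\end{proof}

To compare this with \cite{bv}, let $m=2$ and choose $z$ so that $q=i$. If the ellipse of curvature is non-degenerate then the normal part of $f_2$ is $a-ib$, with $(a,b)=0$, $|a|=\sinh\phi>0$ and $|b|=\cosh\phi$. Let $N$ be a unit normal orthogonal to $a$ and $b$. The unit normals with $(f_2,g)=i$ are $-b/\cosh^2\phi\pm\tanh\phi\,N$, and the above reflection interchanges them. These are the two transforms of \cite{bv}, so Theorem \ref{global} contains Theorems 1 and 2 of that paper.

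\section{Zeros of the Hopf differential in higher codimension}

One might expect transforms always to extend over the zeros of $Q$, at least on a branched cover. We show that this is true for simple zeros and false in general. As before, $\hat S$ denotes the Riemann surface of the square root of the Hopf differential.

\begin{theorem}\label{zeros}
\begin{enumerate}
\item Let $f:S\to S^{2m+1}(1)$ be harmonic of finite isotropy order. If the zeros of $Q$ are simple, then every local transform of $f$ extends to the universal cover of $\hat S$.
\item There is a minimal immersion $f$ of a disc into $S^6(1)$, with $r=1$ and $Q=z^6$, such that for no $j\ge1$ and no $m\ge3$ does the map $\zeta\mapsto f(\zeta^j)\in S^{2m+1}(1)$ have a transform near $\zeta=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Let $z=0$ be a simple zero. The section $f_{r+1}$ of $\N$ does not vanish there, since otherwise $Q$ would vanish twice. It is null at $0$, and so lies in the fibre of $\widetilde W$. By \eqref{D}, the connection has a simple pole with residue
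$$
R(s)=(s,f_{r+2})\,f_{r+1}/Q'(0).
$$
Since $(f_{r+1},f_{r+2})=Q'/2$, we have $R^2=R/2$. Thus $R$ is diagonalisable, with eigenvalues in $\{0,\frac12\}$. When no two eigenvalues of the residue at a simple pole differ by a non-zero integer, there is a fundamental solution $Y(z)z^{-R}$ with $Y$ holomorphic and invertible \cite[Ch.~4]{cl}. All parallel sections are therefore meromorphic in $\sqrt z$. So any parallel $L$ continues to the universal cover of $\hat S$, and Lemma \ref{ext} applies.

2. We prescribe $f$ along $\bar z=0$, an idea familiar from Wu's formula for normalised potentials \cite{wu}. Identify $\C^4$ with the $2\times2$ matrices in such a way that $(X,X)=\det X$. With $t=1/z$, put
$$
B_1=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad B_2=\begin{pmatrix}1&0\\t^2&1\end{pmatrix},\qquad
M=z^3B_1B_2=\begin{pmatrix}z^3+1&z^2\\z&z^3\end{pmatrix}.
$$
Let $\beta(z)$ be a primitive of $M$, and let
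$$
\eta=\Big(\beta,\ \tfrac12\big(1-(\beta,\beta)\big),\ \tfrac i2\big(1+(\beta,\beta)\big)\Big)\in\C^6 .
$$
Then $\eta\ne0$, $(\eta,\eta)=0$ and $(\eta',\eta')=\det M=z^6$. Let $\Phi(z)\in SO(7,\C)$ solve
$$
\Phi'=\Phi\begin{pmatrix}0&-\eta^T\\ \eta&0\end{pmatrix},\qquad\Phi(0)=I,
$$
and let $\varphi$ be its first column. By Picard iteration, the Goursat problem
$$
F_{zw}=-(F_z,F_w)F,\qquad F(z,0)=\varphi(z),\qquad F(0,w)=\overline{\varphi(\bar w)}
$$
has a unique holomorphic solution near the origin. Uniqueness shows that $f(z)=F(z,\bar z)$ is real. The function $\sigma=(F,F)-1$ satisfies $\sigma_{zw}=-2(F_z,F_w)\sigma$ with zero data, so it vanishes. Hence $f$ is a harmonic map into $S^6(1)$.

Along $w=0$ the last six columns of $\Phi$ form a $\nabla'$-parallel frame of $V$, in which $f_1=\eta$ and $f_2=\eta'$. A holomorphic function of $z$ is unchanged by putting $w=0$, so we find in turn that $(f_1,f_1)=0$ and $Q=z^6$. Thus $f$ is a minimal immersion near $0$. Along $w=0$, $z\neq0$, the map $X\mapsto(X,-(X,\beta),i(X,\beta))$ identifies $M^\perp\subset\C^4$ isometrically with $\widetilde W$. By \eqref{D}, $D'$ becomes differentiation followed by projection onto $M^\perp$. If $f$ is regarded as a map into $S^{2m+1}(1)$, a trivial summand $\C^{2m-5}$ is added.

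Suppose that $f(\zeta^j)$ has a transform $g$ near $0$. Then $g$ is real analytic, being harmonic, and so is $H$, being parallel in $\{f,g\}^\perp$. We complexify and put $\bar\zeta=0$. By \eqref{def2} and \eqref{q} we obtain a parallel maximal isotropic subbundle $L$ of $M^\perp\oplus\C^{2m-5}$, which is meromorphic at $\zeta=0$.

We claim that $M^\perp$ has a parallel null line which is meromorphic at $\zeta=0$. If $L\cap M^\perp\ne0$, this intersection is such a line. Otherwise $L$ projects isomorphically onto a constant subspace of $\C^{2m-5}$, so its parallel sections, being the lifts of constants, are meromorphic. Since $L=L^\perp$, it also projects onto $M^\perp$. All parallel sections of $M^\perp$ are then meromorphic, which proves the claim.

Write the sections of $M^\perp$ as $B_1YB_2$ with $Y$ trace-free. Taking the trace-free part of $B_1^{-1}\frac{d}{dt}(B_1YB_2)B_2^{-1}$ gives
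$$
D_{d/dt}Y=\frac{dY}{dt}+[C,Y],\qquad C=\begin{pmatrix}0&1/2\\-t&0\end{pmatrix}.
$$
Our null line is spanned by a nilpotent $Y$, whose image is then parallel for $d/dt+C$. The line spanned by $(0,1)$ is not parallel, so this image is spanned by $(1,\psi)$, where
\begin{equation}\label{ric}
\frac{d\psi}{dt}=t+\tfrac12\psi^2 .
\end{equation}
Every solution of \eqref{ric} has the form $-2y'/y$, with $y$ an entire solution of the Airy equation $y''=-ty/2$. So $\psi$ is meromorphic on $\C$. It is also meromorphic in $\zeta$ at $0$, so it has polynomial growth as $t\to\infty$, and is rational. If $\psi$ has a pole at infinity then $\psi^2$ dominates the other terms of \eqref{ric}, and otherwise $t$ does. This is a contradiction.
\end{proof}

\begin{remark}\label{tori}
If $S$ is a torus then $Q$ has no zeros and the monodromy group of $D$ is abelian. The identity component of its Zariski closure fixes a maximal isotropic subspace, by Borel's fixed point theorem. So in every odd dimension $f$ has a transform on a finite unbranched cover of $S$.
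\end{remark}

\section{Spheres of even dimension}

A surface in $S^{2m}(1)$ has transforms in $S^{2m+1}(1)$. In this section we show that a second transform can bring it back to the original sphere. The parity of the dimension plays no part in the argument.

Let $f:S\to S^n(1)$ be harmonic of finite isotropy order, with $Q$ nowhere zero. A map $v:S\to\C^{n+1}$ is a parallel section of $W$ if and only if, for some function $u$,
\begin{equation}\label{par}
(v,f)=0,\qquad \partial v=-u\,\partial f,\qquad \db v=-(\db u)f .
\end{equation}
Indeed, for a parallel section Lemma \ref{flat} gives $\partial v\in P_1$ and $\db v\in\C f$, and the coefficient of $f$ is found from $\partial\db v=\db\partial v$. Conversely, \eqref{par} gives $(v,f_1)=0$, and then inductively $(v,f_{j+1})=u(f_1,f_j)=0$ for $j\le2r$. For a non-zero null parallel section $v$ we define
\begin{equation}\label{Tv}
T_vf=\frac{(|v|^2-\frac12|u|^2)f-\bar uv-u\bar v}{\tau},\qquad \tau=|v|^2+\tfrac12|u|^2 .
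\end{equation}
This is a real unit vector, and is unchanged when $v$ is multiplied by a constant. It has the form of two successive transformations of Moutard \cite{mou}.

\begin{theorem}\label{even}
Let $f:S\to S^n(1)$ be harmonic of isotropy order $r$, where $n\ge2r+3$, $S$ is simply connected and $Q$ has no zeros. The parallel null lines of $W$ form a complex quadric of dimension $n-2r-3$. For each of them, $h=T_vf$ is a harmonic map into the same sphere $S^n(1)$, with the same isotropy order and Hopf differential as $f$. Moreover, $f=T_{\tilde v}h$ for a null parallel section $\tilde v$ associated to $h$. If $f$ is linearly full then $h\ne\pm f$.
\end{theorem}
\begin{proof}
The first statement follows from Lemma \ref{flat}. Include $S^n(1)$ in some $S^{2m+1}(1)$, choose a parallel maximal isotropic $L$ containing $v$, and let $(f,g,H)$ be the corresponding triple. Put
$$
w=v+uf-\frac{u^2}{2|v|^2}\,\bar v,\qquad K=\bar H\cap v^\perp=\bar H\cap w^\perp,\qquad H'=K\oplus\C w .
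$$
Then $(w,w)=(w,h)=(g,h)=0$, and $H'$ is an isotropic subbundle of $\{g,h\}^\perp$ of rank $m$. We check that $(g,h,H')$ satisfies \eqref{def}.

By \eqref{par} and the conjugate of \eqref{def}, both $\partial w$ and $\partial K$ lie in $\bar H\oplus\C f$, which is orthogonal to $K$ and $g$. Also $(\partial w,w)=0$, and $(\partial s,w)=-(s,\partial w)=0$ for sections $s$ of $K$. So $\partial H'$ is orthogonal to $H'$ and $g$, and hence lies in $H'\oplus\C h$. Similarly, $\db w$ and $\db K$ lie in $\bar H\oplus\C g$ and are orthogonal to $w$, so they lie in $K\oplus\C g$. Thus $h$ is a transform of $g$, and Theorem \ref{main} gives the second statement.

To find the inverse, put $X=v+\frac12uf$ and $d^c=dz\,\partial-d\bar z\,\db$. The last two equations of \eqref{par} are equivalent to
\begin{equation}\label{mout}
dX=\tfrac12(f\,d^cu-u\,d^cf).
\end{equation}
We also find from \eqref{par} that $(v,\db f)=\db u$, and hence $d\tau=\frac12(\bar u\,d^cu-u\,d^c\bar u)$. Since $\tau h=\tau f-\bar uX-u\bar X$, it follows that $d(\tau h)=\tau\,df-X\,d\bar u-\bar X\,du$. If $\tilde u=-\bar u/\tau$ and $\tilde X=\bar X/\tau$, then
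$$
\tfrac12(h\,d^c\tilde u-\tilde u\,d^ch)=\frac{\bar u\,d^c(\tau h)-\tau h\,d^c\bar u}{2\tau^2}=\frac{d\bar X}{\tau}-\frac{\bar X\,d\tau}{\tau^2}=d\tilde X ,
$$
which is \eqref{mout} for $h$. The vector $\tilde v=\tilde X-\frac12\tilde uh$ equals $|v|^2\bar w/\tau^2$, so it is non-zero, null and orthogonal to $h$. It therefore satisfies \eqref{par} for $h$. As $|w|=\tau/|v|$, we have $|\tilde v|^2+\frac12|\tilde u|^2=1/\tau$, and so
$$
T_{\tilde v}h=h+(u\bar X+\bar uX)/\tau=f .
$$
Finally, if $h=\pm f$ then $u\equiv0$, and $v$ is a constant vector orthogonal to $f$.
\end{proof}

\section{The areas in a sequence}

In this section we study the sequence of a compact surface in $S^5(1)$. As with harmonic sequences and the Willmore sequences of \cite{lp}, the method is to compare energies with the degrees of bundles. We write $\mathcal E(f)=\frac12\int|df|^2$, which is the area when $f$ is a minimal surface.

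\begin{lemma}\label{en}
If $S$ is compact and $(f,g,H)$ satisfies \eqref{def}, then $\mathcal E(f)-\mathcal E(g)=2\pi\deg H$.
\end{lemma}
\begin{proof}
The connection $\hat\nabla$ induced on $H$ is given by
\begin{equation}\label{hat}
\partial s=\hat\nabla's-(s,\partial g)g,\qquad \db s=\hat\nabla''s-(s,\db f)f .
\end{equation}
Hence $[\hat\nabla',\hat\nabla'']s$ is the $H$-component of $(s,\db f)\partial f-(s,\partial g)\db g$. Since $|(\partial f,g)|=|(\db g,f)|$, the trace of this curvature is $|\partial f|^2-|\partial g|^2$. Integrating against $\frac{i}{2\pi}dz\wedge d\bar z$ gives the result.
\end{proof}

On a torus $P_r$ is trivial and $L$ is flat, so the transforms of Remark \ref{tori} preserve energy.

From now on $m=2$ and $r=1$. Let $(f^p,f^{p+1},H_p)$ be the positive triples of Theorem \ref{global}, and use the superfix $p$ for objects belonging to $f^p$. The null lines of $\widetilde W^p$ extend to the holomorphic line bundles $L_p^+=H_p/P_1^p$ and $L_p^-=\bar H_{p-1}/P_1^p$.

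Fix a zero $z=0$ of $q$ on $\hat S$, of order $\mu$. Let $b_p$ be the order of vanishing of $f_1^p$, and let $\mu-\delta_p$ be that of the section $f_2^p$ of $\N^p$. Put
$$
c_p=\mu-b_p-b_{p+1}.
$$
Since $(f_2^p,f_2^p)=q^2$ and $(f_1^p,f_1^{p+1})=-q$, the integers $\delta_p$ and $c_p$ are non-negative. Let $\theta_p^\pm dz$ be the connection form of $D$ on $L_p^\pm$ in a holomorphic frame near $0$, and let $\rho_p=\Res\theta_p^+$.

\begin{lemma}\label{loc}
Near $z=0$ we have
\begin{equation}\label{theta}
\theta_p^++\theta_p^-=\frac{2\delta_p}{z}+O(1),\qquad \theta_p^++\theta_{p+1}^-=-\frac{c_p}{z}+O(1).
\end{equation}
If $c_p=0$ then $\theta_p^+$ has no pole. If $\theta_p^\pm$ has a pole of order $\ell\ge1$, then $\delta_p=b_{p\pm1}+\ell$.
\end{lemma}
\begin{proof}
Locally we may identify $\N^p$ with the space of binary quadratic forms, equipped with the discriminant. Then $L_p^\pm$ have frames $\sigma_\pm^2$, where the $\sigma_\pm$ are nowhere zero holomorphic linear forms. The section $f_2^p$ is orthogonal to both, so it is a unit times $z^{\mu-\delta_p}\sigma_+\sigma_-$. Both $(\sigma_+\sigma_-,\sigma_+\sigma_-)$ and $(\sigma_+^2,\sigma_-^2)$ are non-zero constant multiples of $(\sigma_+\wedge\sigma_-)^2$, so both have order $2\delta_p$. As $D$ is metric, the first equation follows.

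Now write $f=f^p$, $g=f^{p+1}$, $\partial f=z^{b_p}\xi$ and $\partial g=z^{b_{p+1}}\xi^*$. Choose holomorphic frames $\xi,s$ of $H_p\subset V^p$ and $\xi^*,s^*$ of $\bar H_p\subset V^{p+1}$. The function $\kappa=(\xi,\xi^*)=-q\,z^{-b_p-b_{p+1}}$ has order $c_p$. Using $\hat\nabla$ also for the connection induced on $\bar H_p$, define smooth functions $a$ and $a^*$ by
$$
\hat\nabla'\xi\equiv as\pmod{\xi},\qquad \hat\nabla'\xi^*\equiv a^*s^*\pmod{\xi^*}.
$$
Then
\begin{equation}\label{f2}
f_2\equiv z^{b_p}as+qg\pmod\xi ,
\end{equation}
and \eqref{hat} gives $(\nabla's,f_2)=-qz^{b_{p+1}}(s,\xi^*)$. Substituting in \eqref{D}, we obtain $D's\equiv\hat\nabla's-\kappa^{-1}a(s,\xi^*)s$. This, and the same calculation with $f$ and $g$ interchanged, give
\begin{equation}\label{th2}
\theta_p^+=-\frac{a\,(s,\xi^*)}{\kappa}+O(1),\qquad \theta_{p+1}^-=-\frac{a^*(\xi,s^*)}{\kappa}+O(1).
\end{equation}
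Since $\partial\kappa=a(s,\xi^*)+a^*(\xi,s^*)+O(\kappa)$, the second equation of \eqref{theta} follows.

Suppose that $\theta_p^+$ has a pole of order $\ell\ge1$. By \eqref{th2}, $\kappa(0)=0$, so $c_p>0$. The pairing of $H_p$ with $\bar H_p$ is non-degenerate, so $(s,\xi^*)\ne0$ at $0$. Hence $|a|$ is comparable to $|z|^{c_p-\ell}$. By \eqref{f2}, the order of $f_2$ in $\N^p$ is $b_p+c_p-\ell=\mu-b_{p+1}-\ell$, as required. The case of $\theta_p^-$ is symmetric.
\end{proof}

In particular,
\begin{equation}\label{rho}
\Res\theta_{p+1}^-=-(\rho_p+c_p),\qquad \rho_{p+1}=\rho_p+c_p+2\delta_{p+1}.
\end{equation}
If $\theta_{p+1}^+$ and $\theta_{p+1}^-$ both have poles of order $\ell\ge1$, then $b_p+\ell=\delta_{p+1}=b_{p+2}+\ell$, and so
\begin{equation}\label{step}
b_{p+2}=b_p,\qquad \rho_{p+1}+b_{p+1}=\rho_p+b_p+\mu+2\ell .
\end{equation}

\begin{lemma}\label{reg}
Suppose that $\theta_0^+$ has at most a simple pole and that $\rho_0+c_0$ is real and positive. Then, for all $p\ge0$,
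$$
b_{p+2}=b_p,\qquad \rho_p+b_p=\rho_0+b_0+(\mu+2)p,
$$
and $f^{p+1}$ is linearly full.
\end{lemma}
\begin{proof}
By \eqref{theta} all the poles are at most simple. By \eqref{rho} and induction, $\Res\theta_{p+1}^-<0<\Res\theta_{p+1}^+$ for $p\ge0$. So \eqref{step} holds with $\ell=1$. If $f^{p+1}$ lay in a great 4-sphere, reflection in that sphere would interchange $L_{p+1}^\pm$, and the two residues would be equal.
\end{proof}

Now let $S$ be compact, and let $\A_p$ be the area of $f^p:\hat S\to S^5(1)$. Summing over the zeros of $q$, we have $\deg P_1^p=\sum(b_p-\mu/2)$ and, by the residue theorem for connections, $\deg L_p^+=-\sum\rho_p$. Lemma \ref{en} therefore gives
\begin{equation}\label{diff}
\A_{p+1}-\A_p=2\pi\sum\big(\tfrac12\mu-b_p+\rho_p\big).
\end{equation}

\begin{theorem}\label{area}
Let $f:S\to S^5(1)$ be a compact minimal surface of genus $\gamma$ and isotropy order one.
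\begin{enumerate}
\item As $p\to+\infty$, either $\A_{p+2}=\A_p$ eventually, or $\A_p=C\pi p^2+O(|p|)$ for a positive integer $C$. The same alternative holds as $p\to-\infty$.
\item If the ellipse of curvature at some immersed point is a circle of positive radius, then the area grows quadratically in at least one direction. In particular, the sequence is not periodic, even up to congruence.
\item If the zeros of $Q$ are simple then, for all $p$,
$$
\A_p=\A_0+8\pi(\gamma-1)\big(5p^2-1+(-1)^p\big).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
1. At each zero of $q$ the integers $\rho_p-\rho_0$ are non-decreasing, by \eqref{rho}. If they are bounded above then $c_p=0$ for large $p$. Hence $\rho_p=0$ and $b_p+b_{p+1}=\mu$, and by \eqref{diff} this zero contributes nothing to $\A_{p+2}-\A_p$. If they are not bounded above, then for large $p$ the $\theta_p^\pm$ have non-zero residues, and by \eqref{theta} their poles have a common order $\ell$. Since $0\le b_p\le\mu$, equation \eqref{step} gives $\rho_p=(\mu+2\ell)p+O(1)$. The result follows from \eqref{diff}, with $C$ the sum of $\mu+2\ell$ over the zeros of the second kind. Reversing the orientation of $\R^6$ reverses the sequence, which deals with $p\to-\infty$.

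2. At such a point $Q$ vanishes but the section $f_2$ of $\N$ does not. So $\delta_0>0$ at a point of $\hat S$ above it, and $\rho_0\ne\rho_{-1}$. If $\rho_p$ were bounded in both directions, it would vanish for all large $|p|$, and hence for all $p$ by monotonicity. It is therefore unbounded in one direction, and there $C>0$.

3. There are $8(\gamma-1)$ zeros of $Q$. The map $f$ is immersed at each of them, since $Q$ vanishes at least twice at a branch point. At the corresponding points of $\hat S$ we thus have $\mu=3$, $b_0=1$ and $\delta_0=1$. By the proof of Theorem \ref{zeros} the parallel sections are meromorphic, so the poles of $\theta_0^\pm$ are at most simple. The covering involution changes the sign of $q$, and hence interchanges $L_0^\pm$. The two residues are therefore equal, and $\rho_0=1$ by \eqref{theta}. Lemma \ref{loc} now gives $b_1=0$.

By Lemma \ref{reg}, for $p\ge0$ we have $\rho_p+b_p=5p+2$, where $b_p$ is $1$ for even $p$ and $0$ for odd $p$. So \eqref{diff} becomes
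$$
\A_{p+1}-\A_p=8\pi(\gamma-1)(10p+7-4b_p),
$$
which sums to the stated formula. For negative $p$ we reverse the sequence.
\end{proof}

\begin{remark}
The analysis of a simple zero is local. It shows, by Lemma \ref{reg}, that if $f$ lies in $S^4(1)$ and $Q$ has a simple zero, then no $f^p$ with $p\ne0$ lies in a great 4-sphere. So in the case $n=2r+2$, which is excluded from Theorem \ref{even}, the sequence need never return to a sphere of the original dimension.
\end{remark}

\section{The sequence of a bipolar surface}

Let $G:S\to S^3(1)$ be a conformal minimal immersion which is not totally geodesic, with unit normal $N$. Lawson \cite{la} showed that its bipolar $f=G\wedge N$ is a conformal minimal immersion into the unit sphere of $\Lambda^2\R^4=\R^6$, whose metric is $2-K$ times that of $G$, where $K$ is the Gaussian curvature of $G$. Bolton and Vrancken \cite{bv} found that one transform of $f$ is a reflection of $f$. We first recover this in a form valid at the umbilics, and then follow the rest of the sequence.

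Let $g=\star f$, where $\star$ is the Hodge operator, and put
$$
H=\operatorname{span}\{G_z\wedge N,\ G\wedge G_{\bar z}\}.
$$
This is an isotropic subbundle of $\{f,g\}^\perp$, and $g$ is a multiple of $G_z\wedge G_{\bar z}$. Since
$$
G_{zz}\in\operatorname{span}\{G_z,N\},\qquad G_{z\bar z}\in\R G,\qquad N_z=-(G_{zz},N)\,G_{\bar z}/|G_z|^2,
$$
differentiating the two spanning sections gives \eqref{def}. Moreover,
$$
q=(f_{zz},g)=2(G_z\wedge N_z,g)=\pm2i\,(G_{zz},N).
$$
Thus $r=1$, $\hat S=S$, and the zeros of $q$ are the umbilics of $G$. We orient $\R^6$ so that $f^1=g$.

At an umbilic of order $\mu$ we have $b_0=b_1=0$, so $c_0=\mu$. The isometric involution $\star$ interchanges $f$ and $g$. It also interchanges $H$ and $\bar H$, because $\star(G\wedge G_{\bar z})=\pm i\,G_{\bar z}\wedge N$. It therefore identifies $L_0^+$ with $L_1^-$, together with their connections, and \eqref{theta} gives $\theta_0^+=-\mu/(2z)+O(1)$. So Lemma \ref{reg} applies, and for all $p\ge0$
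$$
b_p=0,\qquad \rho_p=-\tfrac12\mu+(\mu+2)p .
$$
In particular, no branch points appear. If $S$ is compact of genus $\gamma$, with $\nu$ distinct umbilics, then $\sum\mu=4\gamma-4$, and \eqref{diff} reads
$$
\A_{p+1}-\A_p=4\pi(2\gamma-2+\nu)p .
$$
The Gauss--Bonnet theorem gives $\A_0$, and we arrive at the following result.

\begin{theorem}\label{bip}
Let $G:S\to S^3(1)$ be a conformal minimal immersion of a compact Riemann surface of genus $\gamma\ge2$, with area $\A$ and $\nu$ distinct umbilics. For each $p\ge1$, the term $f^p$ in the sequence of its bipolar is a linearly full conformal minimal immersion of $S$ into $S^5(1)$, without branch points, of area
$$
2\A+4\pi(\gamma-1)+2\pi(2\gamma-2+\nu)\,p(p-1).
$$
These immersions all have the same non-zero quartic Hopf differential, and no two of them are congruent.
\end{theorem}

Such immersions $G$ exist in every genus \cite{la}.

Finally, in genus one the sequence of a bipolar may be periodic. For integers $a>b>0$, consider Lawson's minimal torus $G=(e^{iax}\cos y,\,e^{ibx}\sin y)\in\C^2$, whose normal is proportional to $(-ib\,e^{iax}\sin y,\,ia\,e^{ibx}\cos y)$. The components of $f=G\wedge N$ along the two complex coordinate lines are in the constant ratio $-b:a$. So $f$ is fixed by the reflection $B$ in a hyperplane of $\R^6$. The curve $y=0$ spans the four remaining coordinate directions, so $f$ is linearly full in $S^4(1)$. Its ellipse of curvature is therefore non-degenerate on an open dense set, and is nowhere a circle since $q\ne0$. As $\det\star=-1$, the isometry $\star B$ is a rotation, and $f^1=\star Bf$. Rotations commute with the $(+)$construction, so $f^p=(\star B)^pf$ for all $p$. Thus the periodicity asked about in \cite[\S6]{bv} does occur.

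\end{document}
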